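\documentclass[journal]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Existence of $1$-perfect codes: a criterion over finite fields and undecidability over Eisenstein--Jacobi integers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract} \boldmath
An error set is a finite set $P$ of nonzero elements of an abelian group $A$. A code in $A^n$ is $1$-perfect if every word is obtained in exactly one way from a codeword by adding an element of $P$ to at most one coordinate. We ask which error sets admit a $1$-perfect code of some length. For $A=F_p^d$ and arbitrary $P$, we give a necessary and sufficient condition in terms of tilings of $F_p^*$. It shows that if any $1$-perfect code exists, then linear ones exist for infinitely many lengths, and we find all sufficiently large lengths of the latter.

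Using this criterion, we prove that over the Eisenstein--Jacobi integers the question is algorithmically undecidable, even for error sets with sixfold rotational symmetry. This holds for unrestricted codes, for additive codes, and for codes over finite quotient rings. Likewise, no algorithm decides whether the nonzero elements of some Galois ring can be partitioned into images of a given pattern in two variables.
\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} a channel with two-dimensional modulation, a symbol is a point of a plane lattice or of its finite quotient, and an error shifts this point by one of finitely many vectors. For the hexagonal lattice, this model leads to codes over Eisenstein--Jacobi integers \cite{Huber}, \cite{MSBG}, and modulo $4$, to codes in Doob graphs. Each choice of the error vectors has its own sphere-packing bound, cf.~\cite{Golomb69}, and the first question about it is whether the bound is ever attained.

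Let $A$ be an abelian group. An \emph{error set} is a finite nonempty subset $P$ of $A\setminus\{0\}$; throughout, $k=|P|$. We write $ae_i$ for the word in $A^n$ with $a$ in position $i$ and zeros elsewhere. The \emph{ball}
$$B=\{0\}\cup\{ae_i:\ a\in P,\ 1\le i\le n\}$$
has size $1+nk$. A set $C\subset A^n$, $n\ge1$, is a \emph{$1$-perfect code for $P$} if every word is uniquely written as $c+b$ with $c\in C$ and $b\in B$. When $P=-P$, this is a $1$-perfect code in the $n$th Cartesian power of the Cayley graph of $A$ with the connecting set $P$. A code is \emph{additive} if it is a subgroup; for $A=\FF_p^d$, we call such a code \emph{linear}.

The existence problem has mostly been studied for one family of metrics at a time. For Doob graphs, the first examples are due to Koolen and Munemasa \cite{KM}, and the parameters of additive and unrestricted codes were determined in \cite{SHK} and \cite{Krotov}, respectively. Shi, Li, Krotov, and \"Ozbudak \cite{SLKO} obtained quasi-cyclic codes in these graphs by partitioning Galois rings into images of the patterns $\{\pm x,\pm y,\pm(x+y)\}$ and $\{x,2x,3x\}$, and they proposed to study such partitions for other rings. For $A=\ZZ$, additive $1$-perfect codes are the splittings of abelian groups introduced by Stein \cite{Stein}, see \cite{GS}, \cite{SS}, which reappeared as codes for limited-magnitude errors \cite{KLNY}. For related work on bursts and on abelian Cayley graphs, see \cite{AMOT}, \cite{WS}, \cite{CYZ}. Less is known about unrestricted codes. A notable exception is Szegedy's theorem \cite{Szegedy}, which reduces their existence to the additive case if the size of the ball is prime.

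Here we treat the problem for an arbitrary error set and obtain two answers of opposite kinds.

The first answer is a complete criterion for $A=\FF_p^d$ (Theorem~\ref{th:field}). The intersections of $P$ with the lines through the origin can be regarded as subsets of $\FF_p^*$. A $1$-perfect code of some length exists if and only if $p\nmid k$ and there is a family of tilings of the group $\FF_p^*$ that uses every one of these subsets the same number of times, this number being coprime to $p$. No structure is assumed of the code in the necessity part, while the codes in the sufficiency part are linear.

The second answer, our main result, is that for the ring $\EE$ of Eisenstein--Jacobi integers there can be no effective criterion at all (Theorem~\ref{th:main} and Corollary~\ref{c:undec}). No algorithm decides whether a given error set $P\subset\EE$ admits a $1$-perfect code. Thus, no list of computable tests, whether of sphere-packing, Lloyd, or any other type, can settle the existence problem, already for one error and two-dimensional symbols. The same is true of the partition problem: the patterns in two variables that partition some Galois ring form a nonrecursive set.

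Let us explain how this relates to known undecidability results. Berger \cite{Berger} proved that the domino problem is undecidable, Golomb \cite{Golomb70} transferred this to sets of polyominoes, and Greenfeld and Tao \cite{GT} to translations of a single tile. In those results, the tiles are designed to simulate a computation in the space being tiled. We have much less freedom, because a ball lies on the coordinate axes, looks the same along all of them, and has unspecified dimension. Instead, the computation takes place in the multiplicative semigroup generated by $2$ and $3$, and we show that every $1$-perfect code, even a nonperiodic one, has to carry it out.

Several of our tools are borrowed. The dilation lemma is due to Tijdeman \cite{Tijdeman}. The passage from multiplicative factorizations to splittings through characters with prescribed values is classical for $A=\ZZ$ \cite{GS}, \cite{SS}. The cyclotomic construction follows Wilson \cite{Wilson}, with Weil's bound applied as in \cite{AMOT}, \cite{BP}, and our tiles with holes and keys are in the tradition of \cite{Golomb70}. The new points are the extraction of a balanced family of multiplicative tilings from an unrestricted code, and a simulation of Wang tiles in which the balance can always be achieved.

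Section~\ref{s:back} fixes the notation and states the known results we use. The criterion over finite fields is proved in Section~\ref{s:field}, and the undecidability in Section~\ref{s:EJ}. Section~\ref{s:concl} lists the questions that we leave open.

\section{Background material}\label{s:back}
We need some facts on partitions, dilations, characters, and tilings.

\subsection{Additive codes and partitions}
A \emph{$P$-partition} of a finite abelian group $G\ne\{0\}$ is a list of homomorphisms $\varphi_1,\ldots,\varphi_n:A\to G$ such that $(i,a)\mapsto\varphi_i(a)$ is a bijection from $\{1,\ldots,n\}\times P$ onto $G\setminus\{0\}$. Equivalently, the syndrome map $x\mapsto\sum_i\varphi_i(x_i)$ sends $B$ bijectively onto $G$. In this case, its kernel is an additive $1$-perfect code. Conversely, an additive $1$-perfect code $C$ gives a $P$-partition of $A^n/C$. By a $P$-partition of a ring, we mean one of its additive group.

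We will have $A=R^d$, where $R=\ZZ$ or $R=\FF_p$ with $p$ prime. Grouping the elements of $P$ by lines through the origin, we write
\begin{equation}\label{eq:P}
P=S_1u_1\cup\cdots\cup S_ru_r,
\end{equation}
where the vectors $u_j\in A$ are nonzero and pairwise linearly independent, and the sets $S_j\subset R\setminus\{0\}$ are nonempty. We call $S_1,\ldots,S_r$ the \emph{traces} of $P$. Some of them can coincide.

\subsection{Dilations}
The following lemma goes back to Tijdeman \cite{Tijdeman}; see also \cite{Szegedy}, \cite{HK}. We recall the short proof.

\begin{lemma}\label{l:dil}
Let $f$ be the indicator function of a $1$-perfect code in $A^n$, and let $\lambda$ be an integer coprime to $|B|$. Then
\begin{equation}\label{eq:dil}
\sum_{v\in B}f(x-\lambda v)=1\qquad\mbox{for all }x\in A^n.
\end{equation}
\end{lemma}
\begin{proof}
Denote the left side by $\beta_\lambda f(x)$. The operators $\beta_\lambda$ are sums of $|B|$ translations, so they commute, and $\beta_1f=1$. Hence, $\beta_1(\beta_\mu f)=|B|$ for every integer $\mu$. It follows that $\beta_\mu f=1$ whenever $\beta_\mu f\ge1$ everywhere or $\beta_\mu f\le1$ everywhere.

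Suppose that $\beta_\lambda f=1$. If a prime $\ell$ does not divide $|B|$, then
$$\beta_{\ell\lambda}f\equiv\beta_\lambda^{\ell}f=|B|^{\ell-1}\equiv1\pmod\ell,$$
so $\beta_{\ell\lambda}f\ge1$. If $x+\lambda v$ and $x+\lambda v'$ were codewords for distinct $v,v'\in B$, we would have $\beta_\lambda f(x+\lambda v+\lambda v')\ge2$; so $\beta_{-\lambda}f\le1$. Thus, \eqref{eq:dil} passes from $\lambda$ to $\ell\lambda$ and to $-\lambda$.
\end{proof}

\subsection{Characters}
The next statement is a standard consequence of Weil's bound, see, e.g., \cite{BP}.

\begin{lemma}\label{l:weil}
Let $N$ and $r$ be fixed, and let $q$ be a sufficiently large prime power with $N\mid q-1$. Let $U$ be the subgroup of index $N$ in $\FF_q^*$. For any distinct $\gamma_1,\ldots,\gamma_r\in\FF_q$ and any cosets $U_1,\ldots,U_r$ of $U$, there is $z\in\FF_q$ such that $z+\gamma_j\in U_j$ for all $j$.
\end{lemma}
\begin{proof}
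Let $\psi$ be a character of $\FF_q^*$ with kernel $U$. The number of suitable $z$, multiplied by $N^r$, is
$$\sum_{0\le h_1,\ldots,h_r<N}\ \sum_{z\ne-\gamma_1,\ldots,-\gamma_r}\ \prod_{j=1}^r\Big(\frac{\psi(z+\gamma_j)}{\psi(U_j)}\Big)^{h_j}.$$
The inner sum equals $q-r$ if all $h_j$ are zero. Otherwise, its modulus is at most $(r-1)\sqrt q+r$ by Weil's bound \cite[Theorem~5.41]{LN}. The total is positive for large $q$.
\end{proof}

\begin{lemma}[Kummer, Mills \cite{Mills}]\label{l:mills}
Let $H$ be a cyclic group of odd order, and let $h_2,h_3\in H$. For infinitely many primes $p$, there is a homomorphism $\chi:\FF_p^*\to H$ with $\chi(2)=h_2$ and $\chi(3)=h_3$.
\end{lemma}

\subsection{Tilings}
A \emph{tiling} of a multiplicative abelian group $H$ by a list of finite nonempty subsets $S_1,\ldots,S_r$ is a list of subsets $X_1,\ldots,X_r$ of $H$, possibly empty, such that every element of $H$ equals $xs$ for exactly one triple $(j,x,s)$ with $x\in X_j$ and $s\in S_j$. If $H$ is finite, the \emph{type} of the tiling is $(|X_1|,\ldots,|X_r|)$. Tilings of $\ZZ^2$ are defined in the same way, in the additive notation. A tiling of $\ZZ^2$ is \emph{$(N_1,N_2)$-periodic} if all $X_j$ are invariant under the translations by $(N_1,0)$ and $(0,N_2)$; its type counts the elements of each $X_j$ modulo these translations.

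Put $\eps_1=(1,0)$ and $\eps_2=(0,1)$. A \emph{Wang tile} is a quadruple of colors $w=(w_1,w_1',w_2,w_2')$, assigned to the left, right, bottom, and top sides of a square. A \emph{Wang tiling} by a finite set $W$ of such tiles is a map $z\mapsto w(z)$ from $\ZZ^2$ to $W$ satisfying
$$w(z)_i=w(z-\eps_i)'_i,\qquad i=1,2.$$
It is \emph{periodic} if it is invariant under a subgroup of finite index in $\ZZ^2$. By compactness, if $W$ tiles a quadrant, then it tiles the plane. We use the following strengthening of Berger's theorem.

\begin{lemma}[Gurevich, Koryakov \cite{GK}]\label{l:GK}
There is no algorithm that halts on every finite set $W$ of Wang tiles, accepts $W$ if it has a periodic Wang tiling, and rejects $W$ if it has no Wang tiling.
\end{lemma}

\section{Codes and partitions over finite fields}\label{s:field}
We begin with two identities, valid for both $R=\ZZ$ and $R=\FF_p$. Let $C\subset A^n$ be a $1$-perfect code for the error set \eqref{eq:P}. After a translation, $0\in C$. For $b\in B\setminus\{0\}$ and $\mu\in R$, define
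$$\nu_{b,j}(\mu)=\big|\{i:\ b-\mu u_je_i\in C\}\big|.$$
The first identity says that each $b$ determines a multiplicative tiling. The second says that, in total, these tilings use all traces equally often.

\begin{lemma}\label{l:key}
For every integer $\lambda$ coprime to $1+nk$,
\begin{IEEEeqnarray}{rCll}
\sum_{j=1}^r\sum_{s\in S_j}\nu_{b,j}(\lambda s)&=&1\quad&\mbox{for all }b\in B\setminus\{0\},\label{eq:tile}\\
\sum_{b\in B\setminus\{0\}}\nu_{b,j}(\lambda s)&=&n\quad&\mbox{for all $j$ and }s\in S_j.\label{eq:bal}
\end{IEEEeqnarray}
\end{lemma}
\begin{proof}
Let $f$ be the indicator function of $C$. The only codeword in $B$ is $0$. Hence, the term $v=0$ of \eqref{eq:dil} vanishes at $x=b$, and the other terms give \eqref{eq:tile}.

Fix $i$, $j$, and $s\in S_j$, and put $y=\lambda su_je_i$. By \eqref{eq:dil} at $x=0$, the equality $f(0)=1$ implies $f(-y)=0$. By Lemma~\ref{l:dil} with the multiplier $-1$ at $x=-y$, we have $\sum_{b\in B}f(b-y)=1$. So, exactly one $b\in B\setminus\{0\}$ satisfies $b-y\in C$. Summing over $i$ gives \eqref{eq:bal}.
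\end{proof}

From now until Example~\ref{ex}, $A=\FF_p^d$. Denote by $\NN$ the set of positive integers $t$ such that $(t,\ldots,t)$ is a sum of types of tilings of $\FF_p^*$ by $S_1,\ldots,S_r$, repetitions being allowed. Let
$$g=\gcd\NN,$$
with $g=0$ if $\NN$ is empty. Since $\NN$ is closed under addition, for $g>0$ it contains all sufficiently large multiples of $g$. Note that $g$ can be computed: there are finitely many types, and the nonnegative integer solutions of a homogeneous linear system have a computable finite set of generators.

\begin{lemma}\label{l:nec}
If a $1$-perfect code of length $n$ exists, then $1+nk$ is a power of $p$ and $(p-1)n\in\NN$. If the code is linear, then $n\in\NN$.
\end{lemma}
\begin{proof}
The size $1+nk$ of the ball divides $p^{dn}$. So, $\lambda$ in Lemma~\ref{l:key} ranges over all nonzero residues modulo $p$. By \eqref{eq:tile}, we have $\nu_{b,j}(\mu)\le1$ for all $\mu\in\FF_p^*$. Put
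$$X_{b,j}=\{\mu^{-1}:\ \mu\in\FF_p^*,\ \nu_{b,j}(\mu)=1\}.$$
Then \eqref{eq:tile} says that $\lambda^{-1}=xs$ for exactly one triple $(j,x,s)$ with $x\in X_{b,j}$ and $s\in S_j$. Thus, each $b$ gives a tiling of $\FF_p^*$. By \eqref{eq:bal}, $\sum_b|X_{b,j}|=(p-1)n$ for every $j$.

For a linear code, consider the corresponding $P$-partition $\varphi_1,\ldots,\varphi_n$ of a vector space $G$. Choose a generator $y$ in each one-dimensional subspace of $G$. The sets
$$X_{y,j}=\{\mu\in\FF_p^*:\ \varphi_i(u_j)=\mu y\mbox{ for some }i\}$$
form a tiling of $\FF_p^*$. For fixed $j$, the $n$ vectors $\varphi_i(u_j)$ are nonzero and distinct, so $\sum_y|X_{y,j}|=n$.
\end{proof}

We turn to constructions.

\begin{proposition}\label{p:cyc}
Suppose that $p^a-1=tk$ with $t\in\NN$. For every sufficiently large $h$ coprime to $p-1$, the field of order $q=p^{ah}$ has a $P$-partition.
\end{proposition}
\begin{proof}
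Let $U$ be the kernel of the norm map from $\FF_q^*$ onto $\FF_{p^a}^*$. The group $H=\FF_q^*/U$ has order $tk$, which does not depend on $h$. The norm acts on $\FF_p^*$ as $\mu\mapsto\mu^h$, which is injective. So, we can regard $\FF_p^*$ as a subgroup of $H$, of index $tk/(p-1)$.

Take tilings of $\FF_p^*$ whose types sum to $(t,\ldots,t)$. Together they cover $t\sum_j|S_j|=tk$ elements, so there are $tk/(p-1)$ of them. Translating them to different cosets of $\FF_p^*$, we get a tiling $(Y_1,\ldots,Y_r)$ of $H$ of type $(t,\ldots,t)$. Write $Y_j=\{U_{j,1},\ldots,U_{j,t}\}$, where each $U_{j,l}$ is a coset of $U$.

As $h$ is large, there is an injective linear map $\alpha:\FF_p^d\to\FF_q$. The elements $\gamma_j=\alpha(u_j)^{p-1}$ are distinct, because no two of the $u_j$ are proportional. For each $l\in\{1,\ldots,t\}$, Lemma~\ref{l:weil} gives $z_l\in\FF_q$ such that
$$\alpha(u_j)(z_l+\gamma_j)\in U_{j,l},\qquad j=1,\ldots,r.$$
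In other words, the linear map $\varphi_l(x)=z_l\alpha(x)+\alpha(x)^p$ sends $u_j$ into $U_{j,l}$ for every $j$. Hence, the elements $\varphi_l(su_j)$, over all $l$, $j$, and $s\in S_j$, represent each coset of $U$ exactly once. The maps $v\varphi_l$, where $v\in U$ and $1\le l\le t$, form a $P$-partition.
\end{proof}

\begin{lemma}\label{l:prod}
If $\FF_{p^a}$ and $\FF_{p^b}$ have $P$-partitions and $b\ge d$, then so does $\FF_{p^{a+b}}$.
\end{lemma}
\begin{proof}
Let $(\varphi_i)$ and $(\varphi'_l)$ be the two partitions, and let $\alpha:\FF_p^d\to\FF_{p^b}$ be linear and injective. The images of $P$ under the maps $(\varphi_i,z\alpha)$, $z\in\FF_{p^b}$, cover exactly once each element of $\FF_{p^a}\times\FF_{p^b}$ with nonzero first component. The maps $(0,\varphi_l')$ cover the remaining nonzero elements.
\end{proof}

We can now prove the criterion.

\begin{theorem}\label{th:field}
For every prime $p$ and every error set $P\subset\FF_p^d$, the following are equivalent:
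\begin{itemize}
\item[\rm(i)] there is a $1$-perfect code for $P$ of some length;
\item[\rm(ii)] there are linear $1$-perfect codes for $P$ of infinitely many lengths;
\item[\rm(iii)] $p$ does not divide $gk$ (in particular, $g\ne0$).
\end{itemize}
Moreover, for all sufficiently large $n$, a linear $1$-perfect code of length $n$ exists if and only if $1+nk$ is a power of $p$ and $n$ is a multiple of $g$.
\end{theorem}
\begin{proof}
If (i) holds, then by Lemma~\ref{l:nec}, $gk$ divides $(p-1)nk$, which is congruent to $1$ modulo $p$. This gives (iii). The same lemma proves the necessity in the last claim. It is clear that (ii) implies (i).

The conditions of the last claim mean that $nk=p^m-1$ for some $m\ge1$ with $p^m\equiv1\pmod{gk}$. Such $m$ exist exactly if (iii) holds, and then they are the multiples of the order $m_0$ of $p$ modulo $gk$. So, both (ii) and the sufficiency in the last claim follow from the next statement.
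\begin{itemize}
\item[(*)] \emph{Under {\rm(iii)}, the field $\FF_{p^m}$ has a $P$-partition for every sufficiently large multiple $m$ of $m_0$.}
\end{itemize}
Let $\mathcal M$ be the set of multiples $m\ge d$ of $m_0$ for which $\FF_{p^m}$ has a $P$-partition. By Lemma~\ref{l:prod}, it is closed under addition. If $a$ is a large multiple of $m_0$, then $(p^a-1)/k$ is a large multiple of $g$ and so belongs to $\NN$. By Proposition~\ref{p:cyc}, $ah\in\mathcal M$ for all large primes $h$, and hence $\gcd\mathcal M$ divides $a$. For the same reason, it divides $a+m_0$. Thus, $\gcd\mathcal M=m_0$, which proves (*).
\end{proof}

\begin{example}\label{ex}
Suppose that each trace tiles $\FF_p^*$ on its own, as happens when the traces are cosets of subgroups. Taking the tiling by $S_j$ exactly $|S_j|$ times, we get $p-1\in\NN$. So, in this case $1$-perfect codes exist if and only if $p\nmid k$.

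On the other hand, let $p=11$, $d=2$, and let $P$ lie on three lines, with the traces $S_1=S_2=\FF_{11}^*\setminus\{\pm1\}$ and $S_3=\{\pm1\}$. The sphere-packing condition $1+18n=11^m$ has a solution whenever $6\mid m$, and every trace occurs in some tiling. However, the only types are $(1,0,1)$, $(0,1,1)$, and $(0,0,5)$. Hence, $\NN$ is empty, and no Cartesian power of this Cayley graph has a $1$-perfect code.
\end{example}

For an integer pattern, a partition of a field lifts to Galois rings.

\begin{lemma}\label{l:GR}
Let $P\subset\ZZ^d$. If $\FF_q$ has a $P$-partition, then so does every Galois ring $\mathcal R$ with the residue field $\FF_q$.
\end{lemma}
\begin{proof}
Let $p^a$ be the characteristic of $\mathcal R$. Lift the maps of the partition to homomorphisms $\varphi_i:\ZZ^d\to\mathcal R$. Consider the maps $p^cv\varphi_i$, where $0\le c<a$ and $v$ runs through representatives of $1+p\mathcal R$ modulo $p^{a-c}\mathcal R$. A nonzero element of $\mathcal R$ has the form $p^cy$ with a unique $c<a$ and a unit $y$ that is unique modulo $p^{a-c}$. There is exactly one pair $(i,x)$ with $x\in P$ and $\varphi_i(x)\equiv y\pmod p$, and then exactly one $v$ with $v\varphi_i(x)\equiv y\pmod{p^{a-c}}$.
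\end{proof}

\section{Codes over Eisenstein--Jacobi integers}\label{s:EJ}
Let $\zeta=e^{\pi\sqrt{-1}/3}$ and $\EE=\ZZ[\zeta]$; as a group, $\EE\simeq\ZZ^2$. We will encode tiles in $\ZZ^2$ as traces, by means of $(x,y)\mapsto\pm2^x3^y$. Theorem~\ref{th:field} imposes two requirements that the usual simulations of Wang tiles do not meet. The group $\FF_p^*$ is cyclic, so the horizontal and vertical periods must be coprime. In addition, all tiles must be used equally often, although we know nothing about the frequencies of the tiles in a Wang tiling. We deal with these requirements in turn.

\begin{lemma}\label{l:pad}
From a finite set $W$ of Wang tiles, one can compute a finite set $W^+$ of Wang tiles such that
\begin{itemize}
\item[\rm(i)] if $W^+$ has a Wang tiling, then so does $W$;
\item[\rm(ii)] if $W$ has a periodic Wang tiling, then for all sufficiently large $a$ and $b$, the set $W^+$ has a Wang tiling with the periods $(a,0)$ and $(0,b)$.
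\end{itemize}
\end{lemma}
\begin{proof}
We allow blank rows and columns, no two of them adjacent. With a new color $*$, and with $c$ running through the colors of $W$, put
\begin{IEEEeqnarray*}{rClCrCl}
W_{00}&=&W,&\quad&W_{10}&=&\{(c,c,*,*)\}_c,\\
W_{01}&=&\{(*,*,c,c)\}_c,&&W_{11}&=&\{(*,*,*,*)\}.
\end{IEEEeqnarray*}
The set $W^+$ consists of the tiles
$$\big((w_1,\sigma,\tau'),\,(w_1',\sigma',\tau'),\,(w_2,\tau,\sigma'),\,(w_2',\tau',\sigma')\big),$$
where $(\sigma,\sigma'),(\tau,\tau')\in\{(0,0),(1,0),(0,1)\}$ and $w\in W_{\sigma'\tau'}$.

In a Wang tiling by $W^+$, the bit $\sigma'$ is constant in each column, and $\tau'$ in each row. Call a column or a row blank if its bit is $1$. The bit $\sigma$ of a tile equals the bit $\sigma'$ of its left neighbor, so two adjacent columns cannot both be blank; the same holds for rows. Blank columns transmit the colors horizontally, and blank rows vertically. Deleting them leaves a Wang tiling by $W$, which proves (i).

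Suppose that $W$ tiles the $h\times h$ torus, and let $a,b\ge h$. By repetition, it tiles the torus of size $h\lfloor a/h\rfloor\times h\lfloor b/h\rfloor$. Inserting a blank column after each of the first $a\bmod h$ columns, and a blank row after each of the first $b\bmod h$ rows, proves (ii).
\end{proof}

For the second requirement, we introduce long bars. With their help, surplus copies of any Wang tile can be used up in separate tilings, while the bars cannot take part in the simulation itself.

\begin{proposition}\label{p:tiles}
From a finite set $W$ of Wang tiles, one can compute a list $T_1,\ldots,T_\rho$ of finite nonempty subsets of $\ZZ_{\ge0}^2$, with $(0,0)\in T_1$, such that
\begin{itemize}
\item[\rm(i)] if some tiling of $\ZZ^2$ by $T_1,\ldots,T_\rho$ uses $T_1$, then $W$ has a Wang tiling;
\item[\rm(ii)] if $W$ has a periodic Wang tiling, then for some odd coprime $N_1$, $N_2$ and some $t>0$, the vector $(t,\ldots,t)$ is a sum of types of $(N_1,N_2)$-periodic tilings of $\ZZ^2$ by $T_1,\ldots,T_\rho$.
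\end{itemize}
\end{proposition}
\begin{proof}
\emph{The tiles.} Let $\CC$ be the set of colors of $W^+$. We use the set of labels $\{0,1,2\}\cup(\{1,2\}\times\CC)$, of size $\kappa$, ordered arbitrarily. Put
$$L=(2\kappa+1)(2\kappa+3),\quad K_1=(2\kappa+3)L,\quad K_2=K_1+2.$$
The numbers $K_1$ and $K_2$ are odd and coprime. All intervals below are intervals of integers. For $X\subset\ZZ^2$ and $z\in\ZZ^2$, we write
$$X[z]=X+(K_1z_1,K_2z_2).$$
If $\alpha$ is the $m$th label, let
$$R_\alpha=[2mL,\,2mL+m)\times[1,\,\kappa+2-m).$$
This rectangle has width $m$ and height $\kappa+1-m$. So, no translate of $R_\alpha$ is contained in $R_{\alpha'}$ for $\alpha'\ne\alpha$. The rectangles are pairwise nonadjacent and lie in the interior of the box $[0,K_1)\times[0,K_2)$. Let $Q$ be this box with all the rectangles removed. Define the \emph{frame}
$$F=Q\cup R_1[\eps_1]\cup R_2[\eps_2]$$
and, for each $w\in W^+$, the tile
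$$V_w=R_0\cup\bigcup_{i=1,2}\Big(R_{(i,w_i)}\cup\bigcup_{c\in\CC\setminus\{w_i'\}}R_{(i,c)}[\eps_i]\Big).$$
Finally, take the two \emph{bars}
$$I_1=[0,2\kappa+1)\times\{0\},\qquad I_2=[0,2\kappa+3)\times\{0\}.$$
The list consists of $T_1=F$, one copy of each $V_w$, and $M=|W^+|K_1^2K_2^2$ copies of each bar.

\emph{Proof of} (i). We may assume that the tiling contains $F$ itself. Call $z\in\ZZ^2$ \emph{framed} if the tiling contains $F[z]$. For a framed $z$, each hole $R_\alpha[z]$ is surrounded by $Q[z]$. Every tile is a union of connected parts, each being a translate of $Q$, of a bar, or of one of the rectangles. A part that meets the hole cannot meet $Q[z]$, so it lies inside the hole. The set $Q$ and the bars are too wide for this, and rectangles with other labels do not fit either. We conclude the following.
\begin{itemize}
\item[(*)] \emph{If $z$ is framed, then $R_\alpha[z]$ is filled by a single part with the label $\alpha$.}
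\end{itemize}
The labels $1$ and $2$ occur only in $F$. By (*), if $z$ is framed, then so are $z-\eps_1$ and $z-\eps_2$. Hence, all points of the quadrant $\ZZ_{\le0}^2$ are framed. By (*) with $\alpha=0$, for each $z$ in this quadrant there is exactly one $w(z)\in W^+$ such that $V_{w(z)}[z]$ is in the tiling.

Fix such $z$ and $i\in\{1,2\}$, and let $c=w(z-\eps_i)'_i$. By (*), the hole $R_{(i,c)}[z]$ is filled by $V_{w(z)}[z]$ or by $V_{w(z-\eps_i)}[z-\eps_i]$. The second tile misses this hole by the choice of $c$. So, the first one fills it, which means that $w(z)_i=c$. Thus, $W^+$ tiles a quadrant, and (i) follows from Lemma~\ref{l:pad}(i).

\emph{Proof of} (ii). By Lemma~\ref{l:pad}(ii), for some $e\ge1$ there is a Wang tiling $z\mapsto w(z)$ by $W^+$ with the periods $(K_1^e,0)$ and $(0,K_2^e)$. Put $N_i=K_i^{e+1}$ and $J=K_1^eK_2^e$. To an $(N_1,N_2)$-periodic tiling, assign the formal sum of the shapes of its tiles, counted modulo the periods. Let $\mathcal K$ be the set of nonnegative rational combinations of these sums. We find three kinds of elements in $\mathcal K$.

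First, the tiles $F[z]$ and $V_{w(z)}[z]$, $z\in\ZZ^2$, form a tiling. Indeed, $R_0[z]$ and $R_{(i,w(z)_i)}[z]$ are filled by $V_{w(z)}[z]$, the other holes $R_{(i,c)}[z]$ by $V_{w(z-\eps_i)}[z-\eps_i]$, and $R_i[z]$ by $F[z-\eps_i]$. Hence,
\begin{equation}\label{eq:real}
J\cdot F+\sum_{w}n_wV_w\in\mathcal K,\qquad\mbox{where }0\le n_w\le J.
\end{equation}

Second, $V_w$ lies in the box $[0,K_1^2)\times[0,K_2^2)$. In each row of this box, every maximal interval disjoint from $V_w$ has length at least $L$. Such an interval can be tiled by the bars, because their lengths are coprime and have product $L$. As $K_i^2$ divides $N_i$, repeating the box gives an $(N_1,N_2)$-periodic tiling. Hence,
\begin{equation}\label{eq:dump}
V_w+a_wI_1+b_wI_2\in\mathcal K,\quad\mbox{where }0\le a_w,b_w\le K_1^2K_2^2.
\end{equation}

Third, $I_1,I_2\in\mathcal K$, because the lengths of the bars divide $N_1$.

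Add to \eqref{eq:real} the element \eqref{eq:dump} multiplied by $J-n_w$, for every $w$. In the result, $F$ and all $V_w$ have the coefficient $J$, and each bar has a coefficient at most $JM$. Adding bars, we get
$$J\cdot\Big(F+\sum_wV_w+MI_1+MI_2\Big)\in\mathcal K.$$
After clearing denominators, we have a finite family of tilings that, in total, use $F$ and each $V_w$ exactly $t$ times and each bar $Mt$ times, for some $t>0$. It remains to distribute the occurrences of each bar equally among its $M$ copies in the list.
\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{th:main}
From a finite set $W$ of Wang tiles, one can compute an error set $P\subset\EE$ with $1\in P$ and $\zeta P=P$ such that the following holds.
\begin{itemize}
\item[\rm(i)] If $W$ has no Wang tiling, then there is no $1$-perfect code for $P$ in $\EE^n$, for any $n$.
\item[\rm(ii)] If $W$ has a periodic Wang tiling, then for infinitely many primes $p$, the elements of $P\cup\{0\}$ are distinct modulo $p$, and the image of $P$ in $\EE/p\EE\simeq\FF_p^2$ admits linear $1$-perfect codes of infinitely many lengths.
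\end{itemize}
\end{theorem}
\begin{proof}
Take $T_1,\ldots,T_\rho$ from Proposition~\ref{p:tiles}. For $v\in\ZZ_{\ge0}^2$, write $\langle v\rangle=2^{v_1}3^{v_2}$. Put
$$S_j=\{\pm\langle y\rangle:\ y\in T_j\},\qquad u_{j,l}=\zeta^l\big(j+(j-1)\zeta\big),$$
where $1\le j\le\rho$ and $l=0,1,2$. The arguments of the numbers $u_{j,0}$ are distinct and lie in $[0,\pi/3)$. So, the $3\rho$ vectors $u_{j,l}$ are pairwise linearly independent. Define
$$P=\bigcup_{j=1}^{\rho}\ \bigcup_{l=0}^2S_ju_{j,l}.$$
Clearly, $1\in P$ and $\zeta P=P$. The size $k=6\sum_j|T_j|$ of $P$ is divisible by $6$. Therefore, \emph{for every length $n$}, the size $1+nk$ of the ball is coprime to all numbers $\langle v\rangle$.

(i) Suppose that a $1$-perfect code of length $n$ exists. We apply Lemma~\ref{l:key}, with the lines indexed by the pairs $(j,l)$. For $b\in B\setminus\{0\}$ and $x\in\ZZ_{\ge0}^2$, put
$$m_{b,j}(x)=\sum_{l=0}^2\big(\nu_{b,(j,l)}(\langle x\rangle)+\nu_{b,(j,l)}(-\langle x\rangle)\big).$$
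Let $\mathcal T_b$ be the family that contains the tile $T_j-x$ with multiplicity $m_{b,j}(x)$, for all $j$ and $x$. With $\lambda=\langle v\rangle$, identity \eqref{eq:tile} becomes
$$\sum_{j=1}^\rho\sum_{y\in T_j}m_{b,j}(v+y)=1,\qquad v\in\ZZ_{\ge0}^2.$$
The left side is the number of tiles of $\mathcal T_b$ that contain $-v$. So, $\mathcal T_b$ covers each point of $\ZZ_{\le0}^2$ exactly once.

Let $h\ge0$. By \eqref{eq:bal} with $\lambda=6^h$ and $s=1\in S_1$, there is $b$ with $m_{b,1}((h,h))\ge1$. Translating this family $\mathcal T_b$ by $(h,h)$, we obtain a family of tiles that contains $T_1$ and covers each point of $[-h,h]^2$ exactly once. Only finitely many translates of the tiles meet a given finite set. So, by compactness, as $h\to\infty$ we obtain a tiling of $\ZZ^2$ that uses $T_1$. By Proposition~\ref{p:tiles}(i), $W$ has a Wang tiling.

(ii) Take $N_1$, $N_2$, $t$, and the family of tilings from Proposition~\ref{p:tiles}(ii). The group $H=\ZZ_{N_1}\times\ZZ_{N_2}$ is cyclic of odd order. By Lemma~\ref{l:mills}, for infinitely many primes $p$ there is a homomorphism $\chi:\FF_p^*\to H$ with $\chi(2)=(1,0)$ and $\chi(3)=(0,1)$. It is surjective, and $\chi(-1)=0$ because $|H|$ is odd. Discarding finitely many primes, we may assume that $p\nmid tk$, that the elements of $P\cup\{0\}$ are distinct modulo $p$, and that the $u_{j,l}$ are pairwise linearly independent modulo $p$. Then the traces of $P$ modulo $p$ are the sets $S_j$ modulo $p$, each taken three times.

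Let $(X_1,\ldots,X_\rho)$ be a tiling from the family, with each $X_j$ regarded as a subset of $H$. Let $X'_j$ contain one element from each pair $\pm x$ in $\chi^{-1}(X_j)$. For every $\mu\in\FF_p^*$, there is exactly one pair $(j,y)$ with $y\in T_j$ and $\chi(\mu)-y\in X_j$, that is, with $\mu/\langle y\rangle\in\chi^{-1}(X_j)$. Exactly one of $\pm\mu/\langle y\rangle$ then lies in $X_j'$. Hence, $(X_1',\ldots,X'_\rho)$ is a tiling of $\FF_p^*$ by $S_1,\ldots,S_\rho$, and
$$|X'_j|=\frac{p-1}{2|H|}\,|X_j|.$$
We use each of these tilings three times, once for the traces with each value of $l$. This shows that $t(p-1)/(2|H|)$ belongs to the set $\NN$ of the reduced error set. This number is coprime to $p$, so $p\nmid gk$, and Theorem~\ref{th:field} completes the proof.
\end{proof}

\begin{corollary}\label{c:undec}
Each of the following properties of an error set $P\subset\EE$ is algorithmically undecidable, even if $1\in P$ and $\zeta P=P$:
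\begin{itemize}
\item[\rm(a)] for some $n$, there is a $1$-perfect code for $P$ in $\EE^n$;
\item[\rm(b)] for some $n$, there is an additive $1$-perfect code for $P$ in $\EE^n$;
\item[\rm(c)] for some $n$ and some positive integer $m$ such that the elements of $P\cup\{0\}$ are distinct modulo $m$, there is a $1$-perfect code for the image of $P$ in $(\EE/m\EE)^n$;
\item[\rm(d)] some finite field has a $P$-partition;
\item[\rm(e)] some Galois ring that is not a field has a $P$-partition.
\end{itemize}
Moreover, for the sets with property {\rm(b)}, the smallest suitable $n$ is not bounded by any computable function of $P$.
\end{corollary}
\begin{proof}
Each of the properties implies (a): a partition gives an additive code, and the preimage in $\EE^n$ of a code as in (c) is $1$-perfect. So, in case (i) of Theorem~\ref{th:main}, all five properties fail. In case (ii), property (c) holds. The corresponding partition, composed with the reduction modulo $p$, gives (d), hence (b), and also (e) by Lemma~\ref{l:GR}. An algorithm for any of the properties would therefore contradict Lemma~\ref{l:GK}.

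For a given $n$, there are finitely many abelian groups of order $1+nk$ and finitely many homomorphisms from $\EE$ to each of them. Hence, a computable bound on $n$ would make (b) decidable.
\end{proof}

\section{Concluding remarks}\label{s:concl}
We have reduced the existence of $1$-perfect codes over an elementary abelian alphabet to a finite tiling problem, and have seen that over the Eisenstein--Jacobi integers such tiling problems can express an arbitrary computation. The proof of Theorem~\ref{th:main} only needs the alphabet to have infinitely many lines through the origin. It does not apply to $A=\ZZ$, and we do not know whether it is decidable if a given finite set of integers splits some nontrivial finite abelian group.

Theorem~\ref{th:field} determines the large lengths of linear codes, but for unrestricted codes Lemma~\ref{l:nec} only gives $g\mid(p-1)n$. It would be interesting to know whether there is a nonlinear $1$-perfect code whose length is not a multiple of $g$.

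Finally, our results do not settle the classical problem of $1$-perfect codes in the Hamming graph $H(n,q)$ when $q$ is not a prime power, see \cite{Potapov}. In that case $P=\ZZ_q\setminus\{0\}$, and the size of the ball is a multiple of $q$ by Lloyd's theorem \cite{Lenstra}. So, the multipliers of Lemma~\ref{l:dil} merely permute $P$ and give no information.

\end{document}
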